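\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\wl}{\underline{\omega}}
\newcommand{\wu}{\overline{\omega}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Match and Shrink: Short Proofs for Aggregation\\ without Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver must accept or reject on the advice of many biased senders who hold independent signals. Best, Quigley, Saeedi, and Shourideh characterize the large-population limits of incentive compatible mechanisms, and show that the uniquely optimal limit accepts on a bounded interval of states. We give short, self-contained proofs of both theorems at full strength. For the first, a single formula yields finite mechanisms that reproduce every incentive moment of the limit up to a common positive factor. It needs no slack in any constraint. For the second, the intermediate value theorem supplies the two cutoffs, and a quadratic identity then proves optimality and uniqueness together.
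\end{abstract}

\section{Introduction}

A decision maker sometimes needs facts that are scattered over many people, all of whom are keener to act than she is. A ministry weighing a national program may have to ask each district about local benefits, knowing that the districts overlook part of the cost. If what one district knows says nothing about the others, comparing their answers will not expose an exaggeration.

\citet*{bqss}, henceforth BQSS, solve this problem for large populations. Their solution has two parts. Their Theorem 1 says that the limits of incentive compatible mechanisms are exactly the solutions of finitely many envelope equations and monotonicity inequalities. Their Theorem 2 says that the receiver's best such mechanism is unique, and that it accepts when the reported state is neither too low nor too high.

The proofs are much longer than these statements suggest. The main difficulty in the first theorem is to build finite mechanisms that are \emph{exactly} incentive compatible. BQSS repair the envelope equations with bump functions, placed with the help of the inverse function theorem. The repair works when acceptance probabilities stay away from zero and one and monotonicity is strict, so a second approximation and a diagonal argument are needed for the general case. The second theorem rests on a Lagrange multiplier, found through four auxiliary claims that track the constraint as the multiplier varies. How much of this work is necessary?

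We show that most of it can be dropped. For Theorem \ref{thm:icl}, we match the monotonicity moments as well as the envelope moments, but only up to a common positive factor. That is enough, because the constraints are homogeneous. Matching all the moments removes the need for strict monotonicity. Allowing the factor lets us shrink the mechanism toward a fair coin, which keeps its probabilities between zero and one. The result is a single formula that covers every mechanism. Passing to the limit requires no tail estimate, since the normalized frequencies have the same covariance at every population size.

For Theorem \ref{thm:opt}, we look for the cutoffs instead of the multiplier. The upper cutoff is an explicit function of the lower one, and the lower one comes from a single sign change. The receiver's loss from any other feasible mechanism is then a weighted distance from the interval mechanism.

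Section \ref{sec:model} sets out the model and Section \ref{sec:example} explains the construction with binary signals. Sections \ref{sec:ic} and \ref{sec:opt} state the two theorems. Section \ref{sec:lit} records what we take from earlier work, and Section \ref{sec:end} closes. The Appendix contains complete proofs, none of which relies on a result of BQSS.

\section{Model}\label{sec:model}

The model is that of BQSS. Each of $N$ senders privately sees a signal $s_i\in S=\{t_1<\dots<t_K\}$, where $K\ge2$. Signals are independent, with $\Pr(s_i=t_k)=f_k>0$, mean zero, and variance $v>0$. The state is $\omega=\sum_i s_i/\sqrt N$. The receiver either rejects ($a=0$) or accepts ($a=1$). She gets $a(\omega+r)$ and each sender gets $a(\omega+b)$, where $b>0$ and $r<b$. There are no transfers.

A mechanism assigns a probability of acceptance to each profile of reports. It is \emph{incentive compatible} if no sender, whatever his signal, gains in expectation from a false report when the others are truthful. The receiver maximizes her expected payoff over these mechanisms.\footnote{Obedience plays no role in either theorem. It amounts to giving the receiver at least $\max\{0,r\}$, which a constant mechanism does, so it holds at any optimum.}

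\section{An Illustrative Example}\label{sec:example}

Suppose signals are $\pm1$ with equal probability, so that $\omega$ records how many are positive. Attach to a mechanism $\sigma(\omega)$ the two moments
\[
e=\E[\sigma(\omega)(\omega(\omega+b)-1)],\qquad m=\E[\sigma(\omega)\,\omega].
\]
Lemma \ref{lem:finite} below says that incentive compatibility is the condition $|e|\le m/\sqrt N$. This is a wedge in the plane, which closes onto the ray $e=0$, $m\ge0$ as $N$ grows.

Now take a mechanism whose moments lie on the ray when $\omega$ is normal. An approximation with $N$ senders has moments near the ray, but they may miss the narrow wedge. We therefore add a small perturbation, bounded in absolute value by some $\varepsilon$, that returns \emph{both} moments to their limiting values. The new rule takes values in $[-\varepsilon,1+\varepsilon]$. To make it a probability, add $\varepsilon$ and divide by $1+2\varepsilon$. Adding a constant changes neither moment, and dividing slides the pair along the ray. So the final rule is incentive compatible, even if we began at the tip $m=0$ or with a deterministic mechanism. The general proof does the same thing with $2K-2$ moments.

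\section{Incentive Compatibility in Large Economies}\label{sec:ic}

\subsection{Incentives in the Frequency Domain}

Averaging a mechanism over permutations of the senders preserves incentive compatibility and the receiver's payoff. We therefore let mechanisms depend only on the normalized frequencies of the reports. Under truthful reporting these are
\[
h^N_k=\sqrt N\left(\frac{\#\{i:s_i=t_k\}}{N}-f_k\right),\qquad k=1,\dots,K.
\]
From now on a mechanism is a Borel function $\sigma:\R^K_0\to[0,1]$, where $\R^K_0$ is the space of vectors whose entries sum to zero.

For every $N$, the vector $\h^N$ has mean zero and covariance $\Sigma_{kl}=f_k(\mathbf 1[k=l]-f_l)$. By the central limit theorem, $\h^N\dto\h\sim\mathcal N(\mathbf 0,\Sigma)$. The kernel of $\Sigma$ consists of the constant vectors, so $\h$ has a positive density on $\R^K_0$.

Define linear forms on $\R^K_0$ by $z_k(\mathbf x)=x_k/f_k$ and $\omega(\mathbf x)=\sum_kt_kx_k$. The state is then $\omega(\h^N)$. When we omit arguments, functions are evaluated at $\h^N$ under $\E^N$ and at $\h$ under $\E$. From the covariance matrix,
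\begin{equation}
\E^N[z_k]=\E[z_k]=0,\qquad \E^N[\omega z_k]=\E[\omega z_k]=t_k,\qquad \E^N[\omega^2]=\E[\omega^2]=v.\label{eq:moments}
\end{equation}
For $k=2,\dots,K$, put $\Delta_k=t_k-t_{k-1}$ and
\[
d_k=z_k-z_{k-1},\qquad w_k=(\omega+b)d_k-\Delta_k,\qquad w_{k,N}=w_k-\frac{\Delta_k}{\sqrt N}\,z_{k-1}.
\]

\begin{lem}\label{lem:finite}
With $N$ senders, $\sigma$ is incentive compatible if and only if
\begin{equation}
0\le\E^N[\sigma w_{k,N}]\le\frac{\Delta_k}{\sqrt N}\,\E^N[\sigma d_k],\qquad k=2,\dots,K.\tag{IC}\label{eq:IC}
\end{equation}
\end{lem}

Incentives thus depend on $2K-2$ moments of the mechanism. We collect the integrands, and their limits, in the random column vectors
\[
W_N=\big(w_{k,N}(\h^N),\,d_k(\h^N)\big)_{k=2}^K,\qquad W=\big(w_k(\h),\,d_k(\h)\big)_{k=2}^K .
\]
We need three facts about them. Throughout, $|\cdot|$ is the Euclidean norm.

\begin{lem}\label{lem:W}
The following hold.
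\begin{enumerate}
\item[(a)] $\E[W_N]=0$ for every $N$.
\item[(b)] If $\lambda\in\R^{2K-2}$ and $\lambda\cdot W=0$ almost surely, then $\lambda=0$.
\item[(c)] If the $\h^N$ and $\h$ are realized on one probability space with $\h^N\to\h$ almost surely, then $\E|W_N-W|\to0$.
\end{enumerate}
\end{lem}

\subsection{Incentive Compatibility in the Large}

The \emph{outcome} of an $N$-sender mechanism $\sigma^N$ is the pair $(\h^N,a^N)$ with $\Pr(a^N=1\mid\h^N)=\sigma^N(\h^N)$. Likewise, the outcome of $\sigma$ in the limit is $(\h,a)$ with $\Pr(a=1\mid\h)=\sigma(\h)$.

\begin{defn}[BQSS]
We call $\sigma$ \emph{incentive compatible in the large} (ICL) when one can choose an incentive compatible $\sigma^N$ for each $N\geq1$ so that $(\h^N,a^N)\dto(\h,a)$.
\end{defn}

\begin{thm}[BQSS, Theorem 1]\label{thm:icl}
The ICL mechanisms are exactly those for which
\begin{align}
\E[\sigma\,((\omega+b)z_k-t_k)]&=0,\qquad k=1,\dots,K,\tag{ENV}\label{eq:env}\\
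\E[\sigma\,(z_k-z_{k-1})]&\ge0,\qquad k=2,\dots,K.\tag{MON}\label{eq:mon}
\end{align}
\end{thm}

Necessity comes from letting $N$ grow in \eqref{eq:IC}. For sufficiency, couple the frequencies so that $\h^N\to\h$. On receiving the reports, the mechanism draws $\h$ from its conditional law given the reported frequencies, and accepts with probability
\[
\frac{\sigma(\h)+\alpha_N\cdot B+|\alpha_N|}{1+2|\alpha_N|},\qquad\text{where } B=\frac{W}{1+|W|}.
\]
This is the recipe of Section \ref{sec:example}, with perturbation $\alpha_N\cdot B$ and $\varepsilon=|\alpha_N|$. Each part of Lemma \ref{lem:W} has one job. Part (b) lets us choose the vector $\alpha_N$ to match all the moments, part (c) makes $\alpha_N$ small, and part (a) makes the added constant harmless.

\section{Optimality in Large Economies}\label{sec:opt}

By Theorem \ref{thm:icl}, the receiver's problem in the limit is
\begin{equation}
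\max_{\sigma}\ \E[\sigma\,(\omega+r)]\quad\text{subject to \eqref{eq:env} and \eqref{eq:mon}.}\tag{P}\label{eq:P}
\end{equation}
Let $r_0=(b-\sqrt{b^2+4v})/2$.\footnote{BQSS print this threshold for $v=1$ and give the general expression in their Online Appendix.}

\begin{thm}[BQSS, Theorem 2]\label{thm:opt}
Up to null sets, \eqref{eq:P} has exactly one solution, and it has the form
\[
\sigma^*(\h)=\mathbf 1[\,\wl\le\omega(\h)\le\wu\,].
\]
If $r_0<r<b$, then $-b<\wl<-r<\wu<\infty$. If $r\le r_0$, then $\wl=\wu$, so that $\sigma^*=0$ almost surely.
\end{thm}

\subsection{Locating the Cutoffs}

Let $\phi$ be the $\mathcal N(0,v)$ density, and set
\[
q(x)=v-x(x+b),\qquad g(x)=(x+b)\phi(x).
\]
When $r>r_0$, the cutoffs solve
\begin{equation}
g(\wl)=g(\wu),\qquad(-r-\wl)(\wu+r)=q(-r).\label{eq:cutoffs}
\end{equation}
The first equation is the pivotality condition of BQSS: what an exaggeration gains at the lower cutoff, it loses at the upper one. The second says that the parabola $(x-\wl)(\wu-x)$ differs from $q(x)$ by a multiple of $x+r$, and the multiple turns out to be positive. Every feasible mechanism has $\E[\sigma q(\omega)]=0$. So the receiver ranks feasible mechanisms as if her payoff from acceptance were this parabola, which is positive precisely between the cutoffs.

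The same constraint explains the threshold $r_0$. Since $q$ is strictly concave, it forces the mean state given acceptance below $-r_0$, the larger root of $q$. A receiver with $r\le r_0$ therefore loses from any feasible mechanism that accepts with positive probability.

\subsection{Convergence of Optimal Finite Mechanisms}

As BQSS observe, the solution of \eqref{eq:P} describes the optimum in large finite populations.

\begin{cor}\label{cor:conv}
If $\sigma^{N,*}$ is optimal with $N$ senders for each $N$, then the outcomes of $\sigma^{N,*}$ converge in distribution to the outcome of $\sigma^*$.
\end{cor}

\section{Related Literature}\label{sec:lit}

The model and the results are due to BQSS, and we know of no other proofs of their theorems. We keep several of their ideas. Lemma \ref{lem:finite} rearranges their finite envelope bounds, with the local-to-global step familiar from \citet{myerson}. They also condition on a Skorokhod coupling and solve a linear system to restore the envelope equations. The aggregated constraint, the quadratic Lagrangian, the use of normal regression to check feasibility, and the compactness argument for the corollary are theirs too.

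Our proofs depart from theirs in three places. First, we match all $2K-2$ moments up to scale, using the explicit direction $B$. This removes the inverse function theorem, the bump functions, the mixing with the senders' preferred mechanism, and the diagonal argument. Second, equality of second moments replaces their Hoeffding bounds. Third, one sign change and one variance identity replace the four claims about the multiplier in their Online Appendix.

Non-monotone rules for eliciting information appear earlier in \citet{wolinsky} and \citet{chwe}. Closest to Theorem \ref{thm:opt} is \citet{kw}, who show that interval rules are optimal for a finite jury with binary, conditionally independent signals. They count the sign changes of a Lagrangian. Their information structure is different, and they hold the population fixed.

Turning approximate incentive compatibility into exact incentive compatibility is a well-studied problem when payments are available; see \citet{cai} and \citet{conitzer}. Here the repair must use the decision alone. Our tools have classical antecedents. Matching moments by inverting a Gram matrix is the device behind calibration in survey sampling \citep{ds}, and the stability of regular linear systems under perturbation is the subject of \citet{robinson}. Lemma \ref{lem:W}(c) uses the standard Fatou proof of the Riesz--Scheff\'e lemma. The last step for Theorem \ref{thm:opt} is the sufficiency argument of the generalized Neyman--Pearson lemma \citep[see][]{cs}.

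\section{Concluding Discussion}\label{sec:end}

The proof of Theorem \ref{thm:icl} uses little about the economy. Incentives must depend homogeneously on finitely many moments, whose integrands have the three properties in Lemma \ref{lem:W}. These are the points to check when applying the ICL approach to another model. We have not treated the extensions in BQSS to heterogeneous biases and general preferences. Like the original argument, ours gives no rate of convergence.

\appendix

\section{Proofs}

We use Skorokhod's representation theorem in the following form: if random vectors in $\R^n$ satisfy $X_N\dto X$, then copies with the same individual laws exist on one probability space and converge almost surely \citep[Theorem 6.7]{billingsley}.

\subsection{Proof of Lemma \ref{lem:finite}}

\begin{proof}
Let $Q_k$ and $U_k$ be the acceptance probability and expected payoff of a truthful sender with signal $t_k$. By independence, a sender with signal $t_k$ who reports $t_l$ gets $U_l+(t_k-t_l)Q_l/\sqrt N$. Incentive compatibility therefore means
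\begin{equation}
(t_k-t_l)Q_l\le\sqrt N\,(U_k-U_l)\le(t_k-t_l)Q_k\qquad\text{for all }l<k.\label{eq:pairs}
\end{equation}
The cases $l=k-1$ suffice: they make $Q_k$ nondecreasing, and the other cases follow by summing.

By symmetry, $\Pr(s_i=t_k\mid\h^N)=f_k(1+z_k(\h^N)/\sqrt N)$. Bayes' rule gives
\[
Q_k=\E^N\big[\sigma\,(1+z_k/\sqrt N)\big],\qquad U_k=\E^N\big[\sigma\,(\omega+b)(1+z_k/\sqrt N)\big].
\]
Substituting in \eqref{eq:pairs} with $l=k-1$ and subtracting $\Delta_kQ_{k-1}$ throughout yields \eqref{eq:IC}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:W}}

\begin{proof}
(a) This is immediate from \eqref{eq:moments}.

(b) At a common zero of $d_2,\dots,d_K$ in $\R^K_0$, the $z_k$ are all equal, and hence zero because $\sum_kf_kz_k=0$. As $\dim\R^K_0=K-1$, the forms $d_k$ are linearly independent. Now suppose $\sum_k(\beta_kw_k+\gamma_kd_k)$ vanishes at $\h$ almost surely. Since $\h$ has a positive density, this polynomial vanishes on $\R^K_0$. So does its quadratic part, $\omega\sum_k\beta_kd_k$. Since $\omega$ is not the zero form, all $\beta_k$ are zero, and then so are all $\gamma_k$.

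(c) We have $\E|\h^N|^2=\E|\h|^2=\operatorname{tr}\Sigma$. By the parallelogram law and Fatou's lemma,
\[
\limsup_N\E|\h^N-\h|^2=4\operatorname{tr}\Sigma-\liminf_N\E|\h^N+\h|^2\le0.
\]
By Cauchy--Schwarz, $h^N_k\to h_k$ and $h^N_kh^N_l\to h_kh_l$ in $L^1$. Each entry of $W_N$ is a polynomial of degree at most two in $\h^N$, whose coefficients converge to those of the corresponding entry of $W$. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:icl}}

\begin{proof}
The left sides of \eqref{eq:env}, weighted by $f_k$, sum to zero, and their successive differences are $\E[\sigma w_k]$. So \eqref{eq:env} and \eqref{eq:mon} together are equivalent to
\begin{equation}
\E[\sigma w_k]=0\quad\text{and}\quad\E[\sigma d_k]\ge0,\qquad k=2,\dots,K.\label{eq:ray}
\end{equation}

\textbf{``Only If'' Direction.} Let the $\sigma^N$ be incentive compatible with $(\h^N,a^N)\dto(\h,a)$. By Skorokhod's theorem we may assume almost sure convergence. Then
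\[
\E|a^NW_N-aW|\le\E|W_N-W|+\E\big[|a^N-a|\,|W|\big]\to0
\]
by Lemma \ref{lem:W}(c) and dominated convergence. Hence $\E^N[\sigma^Nw_{k,N}]\to\E[\sigma w_k]$ and $\E^N[\sigma^Nd_k]\to\E[\sigma d_k]$. By \eqref{eq:IC}, the second sequence is nonnegative and the first is squeezed to zero. This is \eqref{eq:ray}.

\textbf{``If'' Direction.} Let $\sigma$ satisfy \eqref{eq:ray}. By Skorokhod's theorem we may assume $\h^N\to\h$ almost surely. Put
\[
B=\frac{W}{1+|W|},\qquad G=\E[WB^\top],\qquad G_N=\E[W_NB^\top].
\]
The matrix $G$ is invertible, since $\lambda^\top G\lambda=\E[(\lambda\cdot W)^2/(1+|W|)]>0$ for $\lambda\ne0$ by Lemma \ref{lem:W}(b). As $|B|\le1$, Lemma \ref{lem:W}(c) shows that $G_N\to G$ and that
\[
\alpha_N=G_N^{-1}\,\E[\sigma(\h)(W-W_N)]
\]
is defined for all large $N$ and tends to zero. For these $N$, let
\[
A_N=\frac{\sigma(\h)+\alpha_N\cdot B+|\alpha_N|}{1+2|\alpha_N|},\qquad \sigma^N(\h^N)=\E[A_N\mid\h^N].
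\]
Set $\sigma^N=0$ off the finite support of $\h^N$, and $\sigma^N\equiv0$ for the finitely many remaining $N$. Because $|B|\le1$, we have $A_N\in[0,1]$, so $\sigma^N$ is a mechanism.

By Lemma \ref{lem:W}(a) and the choice of $\alpha_N$,
\[
\E[\sigma^N(\h^N)W_N]=\E[A_NW_N]=\frac{\E[\sigma(\h)W_N]+G_N\alpha_N}{1+2|\alpha_N|}=\frac{\E[\sigma(\h)W]}{1+2|\alpha_N|}.
\]
With \eqref{eq:ray}, this gives $\E^N[\sigma^Nw_{k,N}]=0$ and $\E^N[\sigma^Nd_k]\ge0$, so \eqref{eq:IC} holds.

Finally, $A_N\to\sigma(\h)$ pointwise. For any bounded continuous $F$, bounded convergence gives
\[
\E[F(\h^N,a^N)]=\E\big[A_NF(\h^N,1)+(1-A_N)F(\h^N,0)\big]\to\E[F(\h,a)].
\]
Thus $\sigma$ is ICL.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}

\begin{proof}
Multiplying \eqref{eq:env} by $f_kt_k$ and summing shows that every feasible $\sigma$ satisfies
\begin{equation}
\E[\sigma\,q(\omega)]=0.\label{eq:agg}
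\end{equation}
The concave quadratic $q$ has larger root $-r_0$, and $q(-b)=v>0$. So $q>0$ on $[-b,-r_0)$ and $q\le0$ on $[-r_0,\infty)$.

\textbf{Case 1: $r\le r_0$.} The zero mechanism is feasible and pays zero. Let $\sigma$ be feasible with $\E[\sigma]>0$, and put $\mu=\E[\omega\mid a=1]$. By \eqref{eq:agg},
\[
0=\E[q(\omega)\mid a=1]=q(\mu)-\operatorname{Var}(\omega\mid a=1).
\]
The variance is positive because $\omega$ has no atoms. Hence $q(\mu)>0$, so $\mu<-r_0\le-r$, and the payoff $\E[\sigma](\mu+r)$ is negative. The zero mechanism is therefore the unique optimum. It agrees almost surely with any interval mechanism that has $\wl=\wu$.

\textbf{Case 2: $r_0<r<b$.}

\emph{Step 1: The cutoffs.} Here $q(-r)>0$. For $x\in[-b,-r)$ define
\[
u(x)=-r+\frac{q(-r)}{-r-x}>-r.
\]
The continuous function $g(u(x))-g(x)$ is positive at $x=-b$, where $g(x)=0$. As $x\uparrow-r$, we have $u(x)\to\infty$, so the function tends to $-g(-r)<0$. It therefore vanishes at some $\wl\in(-b,-r)$. With $\wu=u(\wl)$, both equations in \eqref{eq:cutoffs} hold.

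Since $0<\wl+b<\wu+b$, the equality $g(\wl)=g(\wu)$ forces $\phi(\wl)>\phi(\wu)$. Thus $\wl^2<\wu^2$, and so $\wl+\wu>0$.

\emph{Step 2: Feasibility.} Let $\sigma^*=\mathbf 1[\wl\le\omega\le\wu]$. Joint normality and \eqref{eq:moments} give $\E[z_k\mid\omega]=t_k\omega/v$. Also $x\phi(x)=-v\phi'(x)$ and $q\phi=vg'$. Hence
\begin{align*}
\E[\sigma^*((\omega+b)z_k-t_k)]&=-\frac{t_k}{v}\int_{\wl}^{\wu}q(x)\phi(x)\,dx=t_k\big(g(\wl)-g(\wu)\big)=0,\\
\E[\sigma^*d_k]&=\frac{\Delta_k}{v}\int_{\wl}^{\wu}x\phi(x)\,dx=\Delta_k\big(\phi(\wl)-\phi(\wu)\big)>0.
\end{align*}

\emph{Step 3: Optimality and uniqueness.} Let $p(x)=(x-\wl)(\wu-x)$. The difference $p-q$ is affine with slope $\kappa=\wl+\wu+b>0$, and it vanishes at $-r$ by \eqref{eq:cutoffs}. So $p(x)-q(x)=\kappa(x+r)$. For any feasible $\sigma$, applying \eqref{eq:agg} to $\sigma$ and $\sigma^*$ gives
\[
\kappa\,\E[(\sigma^*-\sigma)(\omega+r)]=\E[(\sigma^*-\sigma)\,p(\omega)]=\E\big[|\sigma^*-\sigma|\,|p(\omega)|\big].
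\]
The last equality holds because $\sigma^*=1$ where $p(\omega)>0$ and $\sigma^*=0$ where $p(\omega)<0$. As $p(\omega)\ne0$ almost surely, the right side is strictly positive unless $\sigma=\sigma^*$ almost surely.
\end{proof}

\subsection{Proof of Corollary \ref{cor:conv}}

\begin{proof}
Since $\E^N[\omega^2]=v$, the receiver's payoffs are uniformly integrable, so their expectations converge whenever outcomes do. The outcomes of the $\sigma^{N,*}$ are tight, so every subsequence has a further subsequence that converges in distribution. The limit has first marginal $\mathcal N(\mathbf 0,\Sigma)$, and is thus the outcome of some mechanism $\sigma$. The ``only if'' argument applies along subsequences, so $\sigma$ is feasible in \eqref{eq:P}.

By Theorem \ref{thm:icl}, $\sigma^*$ is a limit of incentive compatible mechanisms, and $\sigma^{N,*}$ pays at least as much as the $N$th of these. Hence $\sigma$ pays at least as much as $\sigma^*$, and Theorem \ref{thm:opt} gives $\sigma=\sigma^*$ almost surely. All subsequential limits coincide, so the whole sequence converges.
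\end{proof}

\end{document}
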